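# Pattern matching on spaces without open maps

Claude

*Autonomous unpublished manuscript*

### via names and trees

**Abstract.** The theory of pattern matching on spaces due to Sherman, Sciarappa, Chlipala and Carbin requires every pattern to be an open map. We remove this hypothesis and determine exactly which families of continuous maps support a case expression. We treat nondeterministic matches, deterministic matches whose branches agree on overlaps, and dependent matches whose branches are themselves spaces. In each case the admissible families form a Grothendieck pretopology, and they are characterized by lifting maps from at most two fixed compact trees. The last two cases characterize the descent morphisms and the effective descent morphisms of locales. The nondeterministic case also has a constructive characterization.

## 1 Introduction

A program over the exact reals has no nontrivial total deterministic test to branch on, because $\mathbb R$ is connected. Sherman, Sciarappa, Chlipala and Carbin [24] recover branching through pattern matching on spaces. A pattern is a map $p_i:U_i\to A$, and the expression
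$$\mathsf{case}(s)\ \{\,p_i(u)\Rightarrow e_i\,\}_{i:I}$$
finds a way to write $s$ as $p_i(u)$ and continues with $e_i$. Their main results assume that every $p_i$ is open. The match is then total when the images cover, and deterministic when the patterns are disjoint embeddings. The resulting classes of families are Grothendieck pretopologies.

Openness excludes patterns that one would like to write. A number in $[-1,1]$ can be matched against a stream of signed digits, although this pattern is not open on any nonempty open part of its domain. The definition of $|x|$ by the cases $x\le0$ and $x\ge0$ is deterministic, although these patterns are closed and overlap. We give necessary and sufficient conditions for an arbitrary family of continuous maps to serve as patterns.

### 1.1 Contributions

**Nondeterministic matches, constructively.** §3 shows that a family can be matched against every scrutinee exactly when it can be matched against one, the space of *names* of points. This happens exactly when the patterns become an open cover after restriction to subspaces. The result also covers partial matches.

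**Tests for three kinds of match.** §4 proves the main theorem, Theorem 7, using classical logic. It applies to all locales. For countably presented ones it says the following.

| Kind of match | Necessary and sufficient condition |
|---|---|
| nondeterministic | every map from Cantor space lifts |
| deterministic | every convergent sequence lifts after reindexing |
| dependent | every convergent sequence of convergent sequences, and every map from Cantor space, lifts after reindexing |

A reindexing of Cantor space must respect a fixed countable dense subset. The most general sufficient condition we know of for the last two rows is Plewe's theorem on triquotient maps [22].

**Case studies.** §5 shows that the three classes are distinct and that the two conditions in the last row are independent. It also shows that the last row is strictly weaker than Plewe's condition, and that Theorem 7 fails without classical logic.

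## 2 Constructive topology

We use the terminology of [24]. A *space* $A$ is a locale, with frame of opens $\mathcal O(A)$. The one-point space is $*$ and the Sierpiński space is $\Sigma$. A nondeterministic partial map $m:A\to_{nd,p}U$ is a join-preserving function $m^*:\mathcal O(U)\to\mathcal O(A)$. A continuous map $p$ is *open* if $p^*$ has a left adjoint $p_!$ with $p_!(V\wedge p^*W)=p_!V\wedge W$. It is a *stable surjection* if all its pullbacks are epimorphisms.

**Preliminaries.** We use the following results.

* **(F1)** Open maps and open surjections are stable under pullback, and direct images commute with pullback. Open surjections are effective descent morphisms. Spaces in the topos $\mathrm{Sh}(Z)$ are equivalent to spaces over $Z$ [16, 15].

This fact is constructive, and §3 is valid in any topos with natural numbers. The remaining facts are theorems of ZFC, used only in §§4–5.

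* **(F2)** Countably presented spaces are spatial, and they are the quasi-Polish spaces. In particular they are second countable, their countable limits agree with the topological ones, and a nontrivial one has a point [10].
* **(F3)** A subspace of a quasi-Polish space is quasi-Polish iff it is $\mathbf\Pi^0_2$, that is, a countable intersection of unions of an open and a closed set. The nonempty quasi-Polish spaces are the $T_0$ continuous open images of $\mathbb N^{\mathbb N}$ [3].
* **(F4)** If a coanalytic subset $S$ of a Polish space is not $G_\delta$, then some Cantor set $C$ has $C\cap S$ countable and dense in $C$ (Hurewicz; [18, 21.18]). Any two countable dense subsets of Cantor space are related by a homeomorphism of the space.
* **(F5)** A continuous open surjection from a Polish space onto Cantor space has a continuous section [21].
* **(F6)** Any intersection of dense subspaces of a locale is dense [12].
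* **(F7)** $\mathbf\Pi^1_2$ statements are absolute for forcing extensions (Shoenfield).

## 3 Pattern matching with arbitrary patterns

### 3.1 Pattern families

Sums of spaces are disjoint and stable under pullback, so we regard a family $(p_i:U_i\to A)_{i:I}$ as one map $p:U=\sum_iU_i\to A$. For a scrutinee $s:\Gamma\to A$, write $p_s:\Gamma\times_AU\to\Gamma$ for the pullback. The branches of a match are defined on $\Gamma\times_AU$, where the equation $s=p(u)$ holds.

A *matcher* for $p$ with domain $D\in\mathcal O(A)$ is a map $m:A\to_{nd,p}U$ such that
$$m^*p^*W=W\wedge D\qquad\text{for all }W .$$
This says only that taking a value apart and reassembling it returns the value. The matcher is *total* if $D=\top$. It is *Frobenius* if $m^*(V\wedge p^*W)=m^*V\wedge W$ for all $V,W$. Given a matcher $m$ for $p_s$ and branches $e$, the case expression denotes $e\circ m$.

Branches may also be spaces. A *descent datum* for $p$ is a map $r:Y\to U$ with a continuous transport $U\times_AY\to Y$, written $u\cdot y$, such that
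$$r(u\cdot y)=u,\qquad r(y)\cdot y=y,\qquad u\cdot(u'\cdot y)=u\cdot y .$$
It is *effective* if it is isomorphic to $U\times_AX$, with transport $u\cdot(u',x)=(u,x)$, for some $X\to A$. The space $X$ is the result of the match.

**Definition 1.** We define three classes of pattern families.

* $p\in\mathcal M_{nd}$ if every $p_s$ has a total matcher.
* $p\in\mathcal M_{det}$ if, for every $s$, each continuous $e:\Gamma\times_AU\to C$ with $e(\gamma,u)=e(\gamma,u')$ on $\Gamma\times_AU\times_AU$ factors uniquely through $p_s$.
* $p\in\mathcal M_{dep}$ if $p\in\mathcal M_{det}$ and every descent datum for every $p_s$ is effective.

In terms of opens, $p\in\mathcal M_{det}$ says that each $p_s^*$ is injective and that its image consists of the *saturated* opens, those with $\pi_1^*V=\pi_2^*V$.

The classes $\mathcal M_{det}$ and $\mathcal M_{dep}$ are the descent morphisms and the effective descent morphisms of locales. We use the standard fact that, for $p\in\mathcal M_{det}$, pullback is a fully faithful functor from spaces over $\Gamma$ to descent data for $p_s$ [14].

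### 3.2 Names

A name of a point is an enumeration of its neighbourhoods. The construction is that of Joyal and Tierney [16].

**Lemma 2.** Every space $A$ has an open surjection $\nu:\tilde A\to A$ such that $\mathcal O(\tilde A)$ is generated by opens $N_{n,b}$, for $n\in\mathbb N$ and $b\in\mathcal O(A)$, satisfying
$$\bigvee_bN_{n,b}=\top,\qquad N_{n,b}\wedge N_{n,b'}\le\bigvee\{\top\mid b=b'\}.$$

*Proof.* Work in $\mathrm{Sh}(A)$. Let $F$ be the subset of the constant set $\mathcal O(A)$ for which "$b\in F$" has truth value $b$. It contains $\top$.

The space of surjections $\mathbb N\to F$ has the finite lists over $F$ as basic opens. For each $n$, a list is covered by its extensions of length at least $n$. For each $b\in F$, it is covered by its extensions that contain $b$. These covers are inhabited and stable under restriction, so the space is overt and positive. Externally it is an open surjection $\nu:\tilde A\to A$.

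Let $N_{n,b}$ say that the $n$th entry is $b$. The displayed relations say that the enumeration is a function. These opens generate $\mathcal O(\tilde A)$ because $\nu^*b=\bigvee_nN_{n,b}$. ∎

**Lemma 3.** Every matcher for a map $q$ into $\tilde A$ is Frobenius.

*Proof.* We always have $m^*(V\wedge q^*W)\le m^*V\wedge W$. The opens $W$ for which equality holds for all $V$ are closed under joins and finite meets, so it suffices to treat $W=N_{n,b}$. We have
$$m^*V\wedge N_{n,b}=\bigvee_{b'}\ m^*(V\wedge q^*N_{n,b'})\wedge N_{n,b}.$$
The term for $b'$ lies below $N_{n,b'}\wedge N_{n,b}$, and hence below $\bigvee\{\top\mid b=b'\}$. It therefore lies below $m^*(V\wedge q^*N_{n,b})$. ∎

**Lemma 4.** Let $q:A'\to A$ be an open surjection. If $p_q$ has a Frobenius matcher $m$ with domain $q^*D$, then $p$ has one with domain $D$.

*Proof.* Let $\pi:A'\times_AU\to U$ be the projection. The map $q_!m^*\pi^*$ preserves joins and sends $\top$ to $q_!q^*D=D$. Moreover,
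$$q_!m^*\pi^*(V\wedge p^*W)=q_!(m^*\pi^*V\wedge q^*W)=q_!m^*\pi^*V\wedge W.\qquad∎$$

### 3.3 Nondeterministic pattern families

**Theorem 5.** For any continuous $p:U\to A$ and any $D\in\mathcal O(A)$, the following are equivalent.

1. Every $p_s$ has a matcher with domain $s^*D$.
2. The single pullback $p_\nu$ has a matcher with domain $\nu^*D$.
3. $p$ has a Frobenius matcher with domain $D$.
4. The restriction of $p$ to some subspace $U'\subseteq U$ is open with image $D$.

*Proof.* (1)⇒(2) is immediate, and (2)⇒(3) follows from Lemmas 3 and 4.

(3)⇒(4). Put $V\sim V'$ if $m^*(V\wedge T)=m^*(V'\wedge T)$ for all $T\in\mathcal O(U)$. This is a frame congruence. It defines a subspace $U'$, and $m^*$ factors through $\mathcal O(U')$. By the Frobenius law, $m^*V\le W$ iff $V\wedge p^*W\sim V$. So $m^*$ induces the direct image map of $p|_{U'}$, which is open with image $m^*\top=D$.

(4)⇒(1). By (F1), $\Gamma\times_AU'\to\Gamma$ is open with image $s^*D$. Restricting an open to $\Gamma\times_AU'$ and taking its direct image gives a matcher. ∎

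Pointwise joins of Frobenius matchers are Frobenius matchers. Hence every $p$ has a greatest Frobenius matcher $p_\#$, and $p\in\mathcal M_{nd}$ iff $p_\#^*\top=\top$.

If $p$ is open, then $p_\#^*=p_!$, since any matcher satisfies $m^*V\le m^*p^*p_!V\le p_!V$. This recovers the totality criterion $\top\le\bigvee_i{p_i}_!\top$ of [24].

## 4 Tests for pattern families

From here on we work in ZFC.

### 4.1 Trees

For $h\in\{1,2,\omega\}$, let $T_h$ be the set of sequences of natural numbers of length at most $h$. Its *root* is the empty sequence. For finite $\sigma$, the *cone* $[\sigma]$ is the set of extensions of $\sigma$. The cones and their complements generate the topology of $T_h$, in which $\sigma n\to\sigma$ as $n\to\infty$.

Thus $T_1$ is a convergent sequence with its limit, and $T_2$ is a convergent sequence of convergent sequences. The space $T_\omega$ is a Cantor space. Its set $Q$ of finite sequences is countable and dense, and so is not $G_\delta$.

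A *reindexing* of $T_h$ is a map $\phi$ from the finite elements of $T_h$ to themselves with the following property. For each nonmaximal $\sigma$ there are $k_0<k_1<\cdots$ such that $\phi(\sigma n)$ extends $\phi(\sigma)k_n$ for every $n$. We extend $\phi$ to infinite sequences by taking unions.

Reindexings compose. They preserve length when $h$ is finite, and they satisfy $\phi^{-1}Q=Q$ when $h=\omega$. They form a Polish space $R_h$, closed in a countable power of a countable discrete set.

Let $w(\sigma)=|\sigma|+\sum_i\sigma_i$, and let $x|N$ be the longest initial segment of $x$ with $w\le N$. The maps $x\mapsto x|N$ exhibit $T_h$ as an inverse limit of finite sets. By induction $w(\phi\sigma)\ge w(\sigma)$, which gives $\phi(x)|N=\phi(x|N)|N$. So the action $R_h\times T_h\to T_h$ is continuous.

The exponentials $A^{T_h}$ exist because $T_h$ is locally compact [11].

**Definition 6.** The map $p$ *passes test $h$* if the projection
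$$L_h=\{(f,\phi,g)\in A^{T_h}\times R_h\times U^{T_h}\mid p\circ g=f\circ\phi\}\longrightarrow A^{T_h}$$
is a stable surjection. It *passes the exact test* if $U^{T_\omega}\to A^{T_\omega}$ is a stable surjection.

**Theorem 7.** Let $p:U\to A$ be any continuous map of spaces.

1. $p\in\mathcal M_{nd}$ iff $p$ passes the exact test.
2. $p\in\mathcal M_{det}$ iff $p$ passes test $1$.
3. $p\in\mathcal M_{dep}$ iff $p$ passes tests $2$ and $\omega$.

If $U$ and $A$ are countably presented, the tests can be read on points. Test $h$ says that for every continuous $f:T_h\to A$ some reindexing $f\phi$ lifts continuously along $p$. The exact test says that every continuous $f:T_\omega\to A$ lifts.

### 4.2 Reduction to quasi-Polish spaces

Regard a nontrivial complete Boolean algebra as a space $\mathbf B$. The map $\mathbf B\to *$ is an open surjection, and $\mathrm{Sh}(\mathbf B)$ is equivalent to the category of sets of the Boolean-valued model $\mathbf V^{\mathbf B}$ of ZFC [2]. By (F1), spaces in $\mathbf V^{\mathbf B}$ are spaces over $\mathbf B$.

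A space $X$ is interpreted there as $\mathbf B\times X$, which has the same presentation. This interpretation preserves finite limits and exponentials. The explicitly defined $T_h$, $R_h$ and their action keep their meaning. By collapsing cardinals, we can make any given set of spaces countably presented. We then call $\mathbf B$ *large enough* for them.

**Lemma 8.** For $\ell:L\to M$, the following are equivalent.

1. $\ell$ is a stable surjection.
2. $\ell$ is onto on points in $\mathbf V^{\mathbf B}$, for every $\mathbf B$ large enough for $L$ and $M$.
3. The same holds for some such $\mathbf B$.

*Proof.* First, (1) holds iff $Z\times_ML$ is nontrivial for every nontrivial $Z\to M$. One direction is clear. For the other, let $W\not\le W'$ be opens of a space over $M$. The locally closed subspace $W\setminus W'$ is nontrivial, so its pullback is nontrivial. This says that the inverse image of $W$ is not below that of $W'$.

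(1)⇒(2). A point of $M$ in $\mathbf V^{\mathbf B}$ is a map $\mathbf B\to M$. Its fibre is nontrivial over every nonzero open of $\mathbf B$. So the fibre is nontrivial in $\mathbf V^{\mathbf B}$, and it has a point by (F2).

(2)⇒(3) is immediate.

(3)⇒(1). Given a nontrivial $Z\to M$, pass to a further extension $\mathbf V^{\mathbf B'}$ large enough for $Z$. Being onto on points is $\mathbf\Pi^1_2$ in the presentations, so it persists by (F7). The space $Z$ stays nontrivial by (F1), so it has a point, whose image in $M$ lifts to $L$. This gives a map $\mathbf B'\to Z\times_ML$, so that space is nontrivial. ∎

A countably presented $A$ is an equalizer of two maps $\Sigma^{\mathbb N}\rightrightarrows\Sigma^{\mathbb N}$. Also $\Sigma^{T_h}$ is the space of ideals of the countable lattice of clopens of $T_h$. Hence $A^{T_h}$ is countably presented, and so is $L_h$ if $U$ is too.

Lemma 8 therefore shows that *$p$ passes a test iff it passes it on points in some, equivalently every, $\mathbf V^{\mathbf B}$ large enough for $U$ and $A$.* Taking $\mathbf B=*$ proves the last paragraph of Theorem 7.

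We record some consequences.

* The tests are stable under pullback: pair $f\phi$ with a lift of $sf\phi$.
* Test $2$ implies test $1$: precompose with the truncation $T_2\to T_1$.
* Every test implies surjectivity on points: use constant maps.
* Test $1$ implies that $p^{-1}S\to S$ is a quotient map for each subset $S$ of a quasi-Polish $A$, since closed sets are detected by sequences.

Finally, a map $f:T_h\to A$ in $\mathbf V^{\mathbf B}$ is an external map $\mathbf B\times T_h\to A$. Opens and descent data for $p_f$ are likewise external ones. Since Definition 1 refers to all pullbacks, including those to opens of $\mathbf B$, the defining properties of $\mathcal M_{det}$ and $\mathcal M_{dep}$ hold for $p_f$ inside $\mathbf V^{\mathbf B}$ whenever $p$ is in the class.

### 4.3 Nondeterministic matches

*Proof of Theorem 7(1).* Let $p\in\mathcal M_{nd}$, and take $U'$ from Theorem 5. Work in a model large enough for $U$, $U'$ and $A$.

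For $f:T_\omega\to A$, the pullback of $U'$ is an open surjection onto $T_\omega$. It is also an open surjection of topological spaces, since by Lemma 8 each open maps onto the points of its direct image. Precompose with an open surjection from $\mathbb N^{\mathbb N}$ and apply (F5). The resulting section gives a lift of $f$.

Conversely, suppose that every $f:T_\omega\to A$ lifts in a large enough $\mathbf V^{\mathbf B}$. Call an open $W\subseteq A$ *good for* an open $V\subseteq U$ if every map $T_\omega\to W$ lifts to $V$. Let $m^*V$ be the union of the opens good for $V$.

Then $m^*$ is monotone and $m^*\top=\top$. Constant maps show that $m^*V\subseteq p(V)$. It follows that $m^*\bot=\bot$ and $m^*(V\wedge p^*W)=m^*V\wedge W$.

By second countability, it remains to treat nonempty countable unions $V=\bigcup_jV_j$. Suppose that $a\in W$, that $W$ is good for $V$, and that $a$ lies in no $m^*V_j$. Take a decreasing neighbourhood base $W_n\subseteq W$ at $a$, and let $j(n)$ list each index infinitely often. Choose maps $f_n:T_\omega\to W_n$ that do not lift to $V_{j(n)}$.

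Define $f:T_\omega\to W$ by sending the root to $a$ and $nx$ to $f_n(x)$. This map is continuous, so it has a lift $g$ into $V$. The root is sent into some $V_j$, so $g([n])\subseteq V_j$ for all large $n$. Taking such an $n$ with $j(n)=j$ gives a contradiction.

Thus $\mathbf B\times p$ has a total Frobenius matcher. Lemma 4 and Theorem 5 give $p\in\mathcal M_{nd}$. ∎

### 4.4 Deterministic matches

*Proof of Theorem 7(2).* Let $p\in\mathcal M_{det}$, and work in a large enough model. By Lemma 8, $p$ is onto on points.

For $f:T_1\to A$, the fibre of $p_f$ over the root is not open. Otherwise it would be a saturated open, and the root would be open in $T_1$. So some sequence outside this fibre converges to a point in it. A subsequence has strictly increasing images in $T_1$, and it lifts a reindexing of $f$.

Conversely, suppose that $p$ passes test $1$. Since the test is stable under pullback, it suffices to check the condition on opens for $p$ itself. In a large enough model $p$ is a quotient map. So $(\mathbf B\times p)^*$ is injective, and hence so is $p^*$.

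A saturated $V\in\mathcal O(U)$ satisfies $\mathbf B\times V=(\mathbf B\times p)^*W'$ for some $W'\in\mathcal O(\mathbf B\times A)$. Let $W$ be the direct image of $W'$ in $A$. Then $p^*W=V$ by (F1). ∎

### 4.5 Dependent matches

We will use the following *trimming* observation. Suppose that $a_{nm}\to a_n$ for each $n$, and that $a_n\to a$, in a first countable space. After deleting finitely many terms from each row, these points define a continuous map on $T_2$. In particular, some diagonal sequence converges to $a$.

To see this, take a decreasing base $(W_j)$ at $a$. Trim row $n$ so that it lies in each $W_j$, $j\le n$, that contains $a_n$.

**Lemma 9.** Let $P$ be quasi-Polish. Let $S\subseteq P$ be a set whose complement is a continuous image of a Borel subset of a quasi-Polish space. If $S$ is not $\mathbf\Pi^0_2$, then $j^{-1}S=Q$ for some continuous $j:T_\omega\to P$.

*Proof.* Take an open surjection $\pi:\mathbb N^{\mathbb N}\to P$. The set $\pi^{-1}S$ is coanalytic. If it were $G_\delta$, its open image $S$ would be quasi-Polish, and hence $\mathbf\Pi^0_2$, by (F3). Now apply (F4) and compose with $\pi$. ∎

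**Lemma 10.** If $d:T_\omega\to T_\omega$ is continuous and $d^{-1}Q=Q$, then $d\psi$ is a reindexing for some continuous $\psi:T_\omega\to T_\omega$.

*Proof.* Let $x\in Q$. Infinite sequences close to $x$ are mapped close to $d(x)$, but not onto it. They are therefore mapped into cones $[d(x)k]$ with $k$ large. Cones are open and $Q$ is dense, so points of $Q$ arbitrarily close to $x$ are mapped into such cones with $k$ arbitrarily large.

Fix a metric on $T_\omega$. We can now choose points $x_\sigma\in Q$ recursively so that
$$\operatorname{dist}(x_{\sigma n},x_\sigma)\le2^{-w(\sigma n)},\qquad d(x_{\sigma n})\in[d(x_\sigma)k_n],$$
where $k_0<k_1<\cdots$ depend on $\sigma$. The continuous maps $z\mapsto x_{z|N}$ converge uniformly to a map $\psi$ with $\psi(\sigma)=x_\sigma$. The map $d\psi$ agrees on the dense set $Q$ with the reindexing $\sigma\mapsto d(x_\sigma)$, and so agrees with it everywhere. ∎

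#### 4.5.1 The tests are sufficient

**Proposition 11.** Let $U$ and $A$ be quasi-Polish, and let $p$ pass tests $2$ and $\omega$. Then every descent datum $r:Y\to U$ with $Y$ quasi-Polish is effective.

*Proof.* Let $q:Y\to X$ be the topological quotient that identifies $y$ with every $u\cdot y$. Let $t:X\to A$ be the induced map. The map $(r,q):Y\to U\times_AX$ is a continuous bijection. Write its inverse as $\langle u,x\rangle$, so that $\langle u,qy\rangle=u\cdot y$.

Write $x_n\rightsquigarrow x$ if this sequence and limit are the image of a convergent sequence and its limit in $Y$. The relation passes to subsequences. Continuity of transport gives:

$(*)$ If $x_n\rightsquigarrow x$, and $u_n\to u$ with $pu_n=tx_n$ and $pu=tx$, then $\langle u_n,x_n\rangle\to\langle u,x\rangle$.

*Step 1: diagonals.* Suppose that $x_{nm}\rightsquigarrow x_n$ for each $n$, and that $x_n\rightsquigarrow x$. We claim that $x_{n_km_k}\rightsquigarrow x$ for some $n_0<n_1<\cdots$ and some $m_k$.

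Trim the images in $A$ to obtain a map on $T_2$, and lift a reindexing of it to $u_{nm}\to u_n\to u$. After relabelling, $(*)$ gives
$$\langle u_{nm},x_{nm}\rangle\to\langle u_n,x_n\rangle\to\langle u,x\rangle .$$
A convergent diagonal in $Y$ proves the claim.

It follows that the closure of any $S\subseteq X$ is the set of $\rightsquigarrow$-limits of sequences in $S$. Indeed, this set lies between $S$ and $\overline S$, and the claim shows that its preimage in $Y$ is sequentially closed.

*Step 2: neighbourhoods.* Suppose that opens $V_0\subseteq V_1\subseteq\cdots$ of $Y$ cover $q^{-1}(x)$. We claim that some $q(V_n)$ is a neighbourhood of $x$.

Otherwise, for each $n$ there is a sequence $x_{nm}\rightsquigarrow x$ outside $q(V_n)$. Step 1 gives a convergent sequence $y_k\to y\in q^{-1}(x)$ with $y_k\notin V_{n_k}$. This is impossible, because $y$ lies in some $V_n$.

Consequently the interiors of the sets $q(V)$, where $V$ is a finite union of basic opens of $Y$, form a countable base of $X$.

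*Step 3: $Y\cong U\times_AX$.* We claim that if $x_n\to x$ in $X$, then some subsequence satisfies $x_{n_k}\rightsquigarrow x$.

Otherwise each $y\in q^{-1}(x)$ has a basic neighbourhood whose image contains $x_n$ for only finitely many $n$. By Step 2, finitely many of these images cover a neighbourhood of $x$, a contradiction.

Apply the claim to every subsequence and use $(*)$. This shows that $\langle-,-\rangle$ is sequentially continuous, and hence continuous. So $(r,q)$ is a homeomorphism, and it respects transport.

*Step 4: $X$ is quasi-Polish.* Indistinguishable points $x,x'$ of $X$ have the same image in $A$. For $u$ over that image, $\langle u,x\rangle$ and $\langle u,x'\rangle$ are indistinguishable in $Y$, so they are equal. Thus $X$ is $T_0$, and it embeds over $A$ in $P=A\times\Sigma^{\mathbb N}$.

The preimage of $X$ under the surjection $U\times_AP\to P$ is $Y$, which is $\mathbf\Pi^0_2$ by (F3). So $P\setminus X$ is a continuous image of a Borel set.

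Suppose that $X$ is not $\mathbf\Pi^0_2$ in $P$. Lemma 9 gives $j:T_\omega\to P$ with $j^{-1}X=Q$. Test $\omega$, applied to the $A$-component of $j$, gives a reindexing $\phi$ and a continuous map $(g,j\phi):T_\omega\to U\times_AP$. The preimage of $Y$ under this map is $\phi^{-1}Q=Q$. This is impossible, since $Q$ is not $G_\delta$.

So $X$ is quasi-Polish, and by (F2) the topological pullback in Step 3 is also the localic one. ∎

*Proof of sufficiency in Theorem 7(3).* Let $p$ pass both tests. Then $p\in\mathcal M_{det}$ by part (2). Since the tests are stable under pullback, it suffices to consider a datum $Y$ for $p$ itself.

Choose $\mathbf B$ large enough for $U$, $A$ and $Y$. Proposition 11, applied in $\mathbf V^{\mathbf B}$, gives a space $X'\to\mathbf B\times A$ that induces the datum $\mathbf B\times Y$.

The two pullbacks of $X'$ to $\mathbf B\times\mathbf B\times A$ both induce the datum $\mathbf B\times\mathbf B\times Y$. By full faithfulness (§3.1), this identification comes from a unique isomorphism between them, and that isomorphism satisfies the cocycle condition. By (F1), $X'\cong\mathbf B\times X$ for some $X\to A$.

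By construction, the isomorphism $\mathbf B\times Y\cong\mathbf B\times(U\times_AX)$ respects the descent data along $\mathbf B\times U\to U$. It therefore descends to an isomorphism $Y\cong U\times_AX$. This respects transport because it does so after pullback along a stable surjection. ∎

#### 4.5.2 The tests are necessary

Let $p\in\mathcal M_{dep}$. Work in a large enough model and fix $f:T_h\to A$. Replacing $p$ by $p_f$, we may assume that $A=T_h$, and we must lift some reindexing of $T_h$. We know that $p$ passes test $1$ and that all its descent data are effective.

*Proof for $h=2$.* Let $U_i$ be the preimage of the sequences of length $i$, and put $F=U_1\cap\overline{U_2}$.

Suppose first that some $u\in U_0$ lies in $\overline F$. Choose $u_{nm}\to u_n\to u$ with $u_n\in F$ and $u_{nm}\in U_2$. Passing to subsequences and trimming gives a lift of a reindexing.

Now suppose that $U_0\cap\overline F=\varnothing$. We construct a datum that is not effective. Put
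$$O=U\setminus(U_2\cup F)=U_0\cup(U\setminus\overline{U_2}),$$
and let $Y$ be $U$ with $O$ added as an open. Then $Y$ is homeomorphic to the graph of the indicator function of $O$ in $U\times\Sigma$. This graph is a finite Boolean combination of opens, so $Y$ is quasi-Polish.

Since no point of $U_0$ is in $\overline F$, we have $y_n\to y$ in $Y$ iff both of the following hold:

* $y_n\to y$ in $U$;
* if $y\in U_0$, then $y_n\notin U_2$ for all large $n$.

The second condition depends only on the images in $T_2$. Hence $u\cdot y=u$ is a continuous transport, and $Y$ is a descent datum.

Suppose that $Y\cong U\times_AX$ as a datum. The opens of $Y$ are then generated by those of $U$ and those of $X$. The latter are invariant under transport, so they have the form $p^{-1}S$.

If $p^{-1}S$ is open in $Y$, then $S$ contains all but finitely many children of each of its nonmaximal elements. Indeed, by test $1$, any sequence of distinct children has a subsequence that lifts, together with its limit, to $U$. The lifted sequence also converges in $Y$.

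Now $O$ is open in $Y$, contains $U_0$ and misses $U_2$. So there are countably many opens $N_j$ of $U$ covering $U_0$, and sets $S_j$ as above containing the root, such that
$$N_j\cap p^{-1}S_j\cap U_2=\varnothing .$$
For each $n$, choose a child $x_n$ of the node $(n)$ that lies in each $S_j$, $j\le n$, containing $(n)$. Then $x_n$ converges to the root in $T_2$, and it lies eventually in each $S_j$.

By test $1$, a subsequence lifts to a sequence in $U_2$ that converges in $U$ to a point of some $N_j$. Its late terms lie in $N_j\cap p^{-1}S_j\cap U_2$, a contradiction. ∎

*Proof for $h=\omega$.* We claim that $Y=p^{-1}Q$ is not $\mathbf\Pi^0_2$. If it is, then $Y$ is quasi-Polish, and it is a descent datum with $u\cdot y=u$. So $Y\cong U\times_AX$ for some $t:X\to T_\omega$.

The projection $Y\to X$ is a pullback of $p$, so $\mathcal O(X)$ embeds in the transport-invariant opens of $Y$. By test $1$, each such open is $p^{-1}(W\cap Q)$ for an open $W$ of $T_\omega$. Thus $t^*$ is onto, and $X$ is a subspace of $T_\omega$. It is dense because $Q$ is dense and $p$ is onto.

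Let $I$ be the localic intersection of the dense opens $T_\omega\setminus\{\sigma\}$ for $\sigma\in Q$. By (F6), $X\cap I$ is nontrivial. Its pullback along $p$ is $Y\times_AI$, which is countably presented and has no points, and so is trivial. This contradicts stable surjectivity and proves the claim.

The set $Y$ is Borel, so Lemma 9 gives $j:T_\omega\to U$ with $(pj)^{-1}Q=Q$. Lemma 10 gives $\psi$ such that $pj\psi$ is a reindexing. The map $j\psi$ lifts it. ∎

This completes the proof of Theorem 7.

### 4.6 Pretopologies

**Corollary 12.** The classes $\mathcal M_{nd}\subseteq\mathcal M_{dep}\subseteq\mathcal M_{det}$ are Grothendieck pretopologies. Each contains every pretopology whose families support the corresponding kind of match.

*Proof.* The first inclusion holds because $T_2$ is a retract of $T_\omega$, and the second holds by definition. The isomorphism and stability axioms are immediate.

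For transitivity in $\mathcal M_{nd}$, take the sum of the inner Frobenius matchers and compose with the outer one. For the other classes, work in a large enough model and lift a reindexing through the outer family. A neighbourhood of the root lands in a single summand. Reindex into that neighbourhood, and then lift a further reindexing through the inner family.

Maximality follows from Definition 1, since every pretopology is stable under pullback. ∎

## 5 Case studies

All spaces in §§5.1–5.4 are countably presented, so we apply the tests on points.

### 5.1 Signed digits

Let $p:\{-1,0,1\}^{\mathbb N}\to[-1,1]$ send $d$ to $\sum_nd_n2^{-n-1}$. Every nonempty open contains a cylinder whose image is a proper closed subinterval. So the results of [24] apply to no restriction of $p$ to a nonempty open.

Given $f:T_\omega\to[-1,1]$, refine the cover $\{f<0\}$, $\{|f|<\frac12\}$, $\{f>0\}$ to a clopen partition. This gives a continuous digit $d_0$ with $2f-d_0\in[-1,1]$. Iterating lifts $f$. Hence $p\in\mathcal M_{nd}$.

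### 5.2 Closed half-lines

Consider the patterns $x\le0$ and $x\ge0$ on $\mathbb R$. Test $2$ holds by the pigeonhole principle, since the half-lines are closed. For any map $T_\omega\to\mathbb R$, the preimage of one half-line has nonempty interior and so contains a cone. Thus test $\omega$ holds.

The convergent sequence $(-1)^n/n$ does not lift, and $T_1$ is a retract of $T_\omega$. So this family lies in $\mathcal M_{dep}\setminus\mathcal M_{nd}$.

### 5.3 Finite chains

Let $A=\{0<\dots<n\}$, with the upper sets as opens. Take as patterns the $n+1$ subchains that omit one element.

A map $T_\omega\to A$ is constant on some cone, because its maximum is attained on an open set. So test $\omega$ holds for $n\ge1$. For finite $h$, a map $T_h\to A$ becomes constant on each level after reindexing. So test $h$ holds when $h<n$. For $h=n$, no reindexing of the length function lifts, because every neighbourhood of the root meets every level.

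**The case $n=1$.** The map is $*+*\to\Sigma$. It has a total matcher, given by $m^*\{0\}=\top$ and $m^*\{1\}=\{1\}$, but it is not even in $\mathcal M_{det}$. So a matcher for $p$ alone does not suffice in Theorem 5.

**The case $n=2$.** The family passes tests $1$ and $\omega$ but fails test $2$. It lies in $\mathcal M_{det}\setminus\mathcal M_{dep}$.

**The case $n=3$.** The family lies in $\mathcal M_{dep}$, but it is not triquotient. A triquotient map has a Scott-continuous $\tau:\mathcal O(U)\to\mathcal O(A)$ with
$$\tau(V\wedge p^*W)=\tau V\wedge W,\qquad \tau(V\vee p^*W)=\tau V\vee W .$$
These laws make the condition $a\in\tau V$ depend only, and monotonically, on $V\cap p^{-1}(a)$.

Put $V_0=U$, and let $V_{a+1}$ be the upper set generated by $V_a\cap p^{-1}(a)$. By induction, $a\in\tau V_a$. Since $\tau\bot=\bot$, the set $V_3\cap p^{-1}(3)$ is nonempty. This gives a chain in $U$ over $0<1<2<3$, and there is no such chain.

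### 5.4 The infinite test is needed

Let $Z$ be the Polish space of continuous maps $T_2\to T_\omega$. Refine its topology to a Polish one in which the countably many Borel sets $\{f\mid f(x)\in Q\}$, for $x\in T_2$, are clopen [18, §13]. Let $p:Z\times T_2\to T_\omega$ be evaluation.

Every $f:T_2\to T_\omega$ lifts by $x\mapsto(f,x)$, so test $2$ holds. The complement of $p^{-1}Q$ is
$$\bigcup_{x\in T_2}\{f\mid f(x)\notin Q\}\times\{x\},$$
which is $F_\sigma$. A lift of a reindexing of $T_\omega$ would therefore make $Q$ a $G_\delta$. So test $\omega$ fails.

### 5.5 Classical logic is needed

In the topos $\mathrm{Sh}(\Sigma)$, the map $*+*\to\Sigma$ is a stable surjection $U\to *$ that is not in $\mathcal M_{det}$. Any stable surjection onto $*$ passes all the tests. Indeed, constant lifts and the identity reindexing show that it factors through each test map. Thus none of the three equivalences in Theorem 7 is constructively valid.

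## 6 Related work

The maps with a total Frobenius matcher are the *lower triquotients* of Manuell [19]. Their description by open restrictions, (3)⇔(4) in Theorem 5, comes from the theory of the lower powerlocale of Bunge and Funk [5] and Vickers [26]. What Theorem 5 adds is that the Frobenius law is forced by pullback stability, and that one pullback suffices.

Effective descent for locales was proved for open surjections by Joyal and Tierney [16], for proper surjections by Vermeulen [25], and for triquotient maps by Plewe [22]. We know of no earlier characterization of either descent or effective descent for locales.

For topological spaces, descent was characterized by Day and Kelly [9], and effective descent by Reiterman and Tholen [23]. Clementino and Hofmann [8] describe these classes by lifting chains of convergent ultrafilters, and Janelidze and Sobral [13] treat finite spaces. Tests $1$ and $2$ are sequential analogues of these conditions, and the chains of §5.3 are modelled on the finite theory. Test $\omega$ addresses a further requirement, namely that the descended space be complete.

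On points, test $1$ is the sequential quotient condition of Boone and Siwiec. Step 2 of Proposition 11 is the classical argument that biquotient maps preserve second countability. The diagonal argument in §4.3 adapts one used for compact-covering maps, as in Just and Wicke [17]. De Brecht [4] gives a finer quasi-Polish Hurewicz theorem than Lemma 9. Carroy and Miller [6] use similar embeddings of the compactified tree.

The idea of treating locales as quasi-Polish spaces after collapsing cardinals is developed by Chen [7] and Bannister [1]. Manuell and Wrigley [20] combine such collapses with descent.

## 7 Conclusion

We have characterized the families of continuous maps that support nondeterministic, deterministic and dependent pattern matching, with no hypothesis on the patterns or the spaces. The nondeterministic characterization is constructive and supplies a greatest Frobenius matcher. The tree tests are classical: they decide whether a match denotes a continuous map or a space, but they do not extract a program for it.

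## References

1. N. Bannister. Locales as spaces in outer models. arXiv:2411.05967.
2. J. L. Bell. *Set Theory: Boolean-Valued Models and Independence Proofs*, 3rd ed. Oxford, 2005.
3. M. de Brecht. Quasi-Polish spaces. *Ann. Pure Appl. Logic* 164, 2013.
4. M. de Brecht. A generalization of a theorem of Hurewicz for quasi-Polish spaces. arXiv:1711.09326.
5. M. Bunge and J. Funk. Constructive theory of the lower power locale. *Math. Structures Comput. Sci.* 6, 1996.
6. R. Carroy and B. D. Miller. Bases for functions beyond the first Baire class. *J. Symb. Logic* 85, 2020.
7. R. Chen. Borel and analytic sets in locales. arXiv:2011.00437.
8. M. M. Clementino and D. Hofmann. Triquotient maps via ultrafilter convergence. *Proc. Amer. Math. Soc.* 130, 2002.
9. B. J. Day and G. M. Kelly. On topological quotient maps preserved by pullbacks or products. *Proc. Cambridge Philos. Soc.* 67, 1970.
10. R. Heckmann. Spatiality of countably presentable locales (proved with the Baire category theorem). *Math. Structures Comput. Sci.* 25, 2015.
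11. J. M. E. Hyland. Function spaces in the category of locales. In *Continuous Lattices*, Springer, 1981.
12. J. R. Isbell. Atomless parts of spaces. *Math. Scand.* 31, 1972.
13. G. Janelidze and M. Sobral. Finite preorders and topological descent I. *J. Pure Appl. Algebra* 175, 2002.
14. G. Janelidze and W. Tholen. Facets of descent I. *Appl. Categ. Structures* 2, 1994.
15. P. T. Johnstone. *Sketches of an Elephant*. Oxford, 2002.
16. A. Joyal and M. Tierney. An extension of the Galois theory of Grothendieck. *Mem. Amer. Math. Soc.* 309, 1984.
17. W. Just and H. Wicke. Some conditions under which tri-quotient or compact-covering maps are inductively perfect. *Topology Appl.* 55, 1994.
18. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
19. G. Manuell. Sequences suffice for pointfree uniform completions. arXiv:2409.15569.
20. G. Manuell and J. L. Wrigley. Generic bundles over a localic category. arXiv:2605.20407.
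21. E. Michael. Selected selection theorems. *Amer. Math. Monthly* 63, 1956.
22. T. Plewe. Localic triquotient maps are effective descent maps. *Math. Proc. Cambridge Philos. Soc.* 122, 1997.
23. J. Reiterman and W. Tholen. Effective descent maps of topological spaces. *Topology Appl.* 57, 1994.
24. B. Sherman, L. Sciarappa, A. Chlipala and M. Carbin. Computable decision making on the reals and other spaces via partiality and nondeterminism. LICS 2018; arXiv:1805.00468.
25. J. J. C. Vermeulen. Proper maps of locales. *J. Pure Appl. Algebra* 92, 1994.
26. S. Vickers. Locales are not pointless. In *Theory and Formal Methods of Computing 1994*, Imperial College Press, 1995.
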